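\documentclass[epj]{webofc}
\usepackage[varg]{txfonts}
\begin{document}
\title{Heavy flavour beyond the Langevin approach: kernel-independent bounds on quenching and elliptic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{%
Langevin calculations which describe the quenching of heavy-flavour spectra in nucleus-nucleus collisions tend to underestimate the elliptic flow. We determine how much of this can be due to the Gaussian noise. Working at leading order for steeply falling spectra, we treat at once all Boltzmann kernels obeying detailed balance and the kernel of strongly-coupled ${\cal N}=4$ SYM. At fixed drag the Langevin equation gives the strongest quenching, in any hydrodynamic background; for Boltzmann kernels the drag and $\kappa_L$ confine the $R_{AA}$ to an optimal band. At fixed quenching, and to first order in the anisotropy of the medium, the $v_2$ of fast quarks is given by a single integral for any kernel and opacity. Under an explicit monotonicity condition it is smallest for the Langevin equation and largest for pure absorption. A version of this ordering is proved for finite anisotropy. In solvable cases the path-length part of the $v_2$ can grow by less than 10\%, while the part due to the flow of the medium can more than double.
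}
\maketitle

\section{Introduction}
\label{sec:intro}
The nuclear modification factor $R_{AA}$ and the elliptic flow $v_2$ of charm and beauty hadrons are measured at RHIC and LHC over a wide range of momenta. The two observables arise from the same interaction of the heavy quarks with the Quark Gluon Plasma, so that their combination tests a transport model more severely than each of them alone.

Beraudo et al.~\cite{source}, using the relativistic Langevin setup of Refs.~\cite{EPJ1,EPJ2} with weak-coupling and lattice-QCD coefficients, described the quenching up to $p_T\sim10$ GeV/c but obtained too small a $v_2$. They left three explanations open: hadronic rescattering, coalescence, and the modelling of the interaction with the plasma. The first two are now part of calculations which fairly describe the data~\cite{Fu}. Concerning the third, the temperature dependence of the drag is known to matter~\cite{DasT}. The role of the Gaussian form of the noise is less clear. The momentum transfer is non-Gaussian both at strong~\cite{RSW1} and at weak coupling~\cite{DPS}, and at finite velocity a symmetry of its whole distribution replaces the Einstein relation~\cite{RSW2}. This distribution is unknown in QCD at realistic coupling, hence one needs statements which do not depend on it.

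Here we derive such statements. The main one, Eqs.~(\ref{eq:v2})--(\ref{eq:v2band}), gives the exact range over which the collision kernel can move the $v_2$ once the quenching is fixed. We also find the optimal range of the $R_{AA}$ at given transport coefficients, Eq.~(\ref{eq:RAAband}).

The closest earlier results concern individual kernels. Das et al.~\cite{Das} found numerically that a Boltzmann calculation gives a larger $v_2$ than a Langevin one with a similar $R_{AA}$; further comparisons are in Refs.~\cite{EMMI,Li}. Rajagopal, Scheihing-Hitschfeld and Wiedemann~\cite{RSW3} gave the Hamilton--Jacobi formulation that we adopt. They showed, for isotropic distributions in a static SYM plasma, that fast quarks are depleted more slowly than in a Langevin evolution with the same drag. For jump processes our Eq.~(\ref{eq:parab}) is a form of the parabolic bound of stochastic thermodynamics~\cite{PBS,GHPE}.

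\section{The setup}
\label{sec:setup}
In the local rest frame of a fluid of temperature $T$, a quark of mass $M$, energy $E$ and velocity $\vec v$ loses a random momentum $\vec k$ in a time $\Delta t\gg 1/T$. The logarithm $\Phi=\ln f$ of its phase-space density obeys
\begin{equation}
p^\mu\partial_\mu\Phi=-E\,\Gamma(\vec s\,),\qquad
\Gamma(\vec s\,)\equiv-\frac{1}{\Delta t}\ln\big\langle e^{-\vec s\cdot\vec k}\big\rangle,\qquad
\vec s\equiv-\frac{\partial\Phi}{\partial\vec p}\bigg|_{\rm rest\ frame}.
\label{eq:HJ}
\end{equation}
This is Eq.~(2.13) of Ref.~\cite{RSW3} applied in each fluid cell, and a local version of the quenching-weight formula~\cite{BDMS}. The quenching rate $\Gamma$, which we also call the kernel, depends on $\vec v$ and $T$ as well. Equation~(\ref{eq:HJ}) holds at leading order when $\Phi$ is large, formally $\Phi={\cal O}(M/T)$. It drops prefactors, including those which normalize $f$; for a spectrum of local power $n$ they correct $\Phi$ at relative order $1/n$. All our results refer to this equation. We consider twice-differentiable solutions, and assume that the trajectories introduced below do not reach infinite momentum in a finite time.

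Let $F=\langle k_L\rangle/\Delta t$ be the drag force and $\kappa_{L/T}$ the momentum-diffusion coefficients. We set $\vec b=\vec v/2T$ and $\vec q=\vec b-\vec s$. The equilibration condition of Ref.~\cite{RSW2} states that $\Gamma$ is even in $\vec q$. A Langevin equation with drag $F$, longitudinal noise fixed by the Einstein relation and transverse coefficient $\tilde\kappa_T$ has
\begin{equation}
\Gamma_{\rm Lan}=Fs_L-\frac{F}{2b}\,s_L^2-\frac{\tilde\kappa_T}{2}\,s_T^2 .
\label{eq:Lan}
\end{equation}
For a longitudinal slope we write $\vec s=\theta\,\vec v/T$, so that $\theta=1$ for a thermal spectrum and $\Gamma_{\rm Lan}=(vF/T)\,\theta(1-\theta)$. The violation of the Einstein relation is measured by $r\equiv v\kappa_L/(2TF)$. The setup of Refs.~\cite{EPJ1,EPJ2} keeps $\kappa_L$ and adjusts the drag, so its longitudinal rate is $\Gamma_\kappa=r\,\Gamma_{\rm Lan}$.

We now show that the microscopic kernels have two properties. First, for a suitable $\tilde\kappa_T\le\kappa_T$,
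\begin{equation}
\Gamma(\vec s\,)\le\Gamma_{\rm Lan}(\vec s\,)\quad\mbox{for every }\vec s .
\label{eq:parab}
\end{equation}
Secondly, for longitudinal slopes with $0<\theta\le1/2$,
\begin{equation}
0\le\chi\le\chi_{\rm Lan},\qquad
\chi\equiv\frac{\partial\ln\Gamma}{\partial\ln\theta},\qquad
\chi_{\rm Lan}=\frac{1-2\theta}{1-\theta}.
\label{eq:chi}
\end{equation}
We call a kernel \emph{admissible} if it obeys Eq.~(\ref{eq:chi}). The limiting case $\chi=0$, a loss rate independent of the slope, is pure absorption. Since $\Gamma(0)=0$, to prove Eq.~(\ref{eq:chi}) it is enough to show that $\Gamma$ is increasing and concave in $z=\theta(1-\theta)$, for then $0\le z\,\partial_z\Gamma\le\Gamma$. As $q^2=b^2(1-4z)$, this means decreasing and concave in $q^2$.

\emph{Boltzmann kernels.} Let $w(\vec k)\ge0$ be any scattering rate with finite second moments, axially symmetric around $\vec v$ and obeying detailed balance, $w(\vec k)=e^{\vec v\cdot\vec k/T}w(-\vec k)$. This covers screened weak-coupling, quasi-particle and $T$-matrix rates in the heavy-quark limit. A Gaussian component is included as the limit of small kicks. The function $\tilde w=w\,e^{-\vec b\cdot\vec k}$ is even, so that
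\begin{equation}
\Gamma=\int\! d^3k\;w\,\big(1-e^{-\vec s\cdot\vec k}\big)
=\int\! d^3k\;\tilde w\,\big[\cosh B-\cosh(\vec q\cdot\vec k)\big],\qquad B\equiv|\vec b\cdot\vec k| .
\label{eq:Boltz}
\end{equation}
Here $2TB$ is the energy exchanged in a collision. In the same way
\[
bF=\int d^3k\;\tilde w\,B\sinh B,\qquad b^2\kappa_L=\int d^3k\;\tilde w\,B^2\cosh B .
\]
The function $\cosh Y$ is increasing and convex in $Y^2$, which proves Eq.~(\ref{eq:chi}). Convexity also gives $\cosh Y\ge\cosh B+(Y^2-B^2)\sinh B/(2B)$. Inserting this in Eq.~(\ref{eq:Boltz}) with $Y=\vec q\cdot\vec k$ yields Eq.~(\ref{eq:parab}), with $\tilde\kappa_T=\frac12\int d^3k\,w\,k_T^2\tanh B/B\le\kappa_T$.

For later use, let $\langle\dots\rangle_B$ be the average with the normalized weight $\tilde w\,B\sinh B$. For longitudinal slopes
\begin{equation}
\Gamma=\frac{vF}{T}\langle g_B(\theta)\rangle_B,\qquad
g_B(\theta)=\frac{\cosh B-\cosh[(1-2\theta)B]}{2B\sinh B},\qquad
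r=\langle B\coth B\rangle_B\ge1 .
\label{eq:mix}
\end{equation}

\emph{Strong coupling.} In ${\cal N}=4$ SYM at large $N_c$ and large 't~Hooft coupling $\lambda$ no scattering rate is available, and a separate argument is needed. The distribution of $\vec c=\vec k/\Delta t$ is proportional to $e^{-I(\vec c\,)\Delta t}$. With Euler's integral for the Appell function, the result of Ref.~\cite{RSW1}, as given in Eqs.~(2.1)--(2.4) of Ref.~\cite{RSW3}, reads
\begin{equation}
\frac{I}{\sqrt\lambda\,T}=\frac J4+\frac{\pi v}{4}\big(|C_L|-C_L\big),\qquad
J=\int_{x_-}^{x_+}\!\frac{\sqrt{-Q(x)}\;dx}{x^{5/4}(1-x)},\qquad
\vec C=\frac{2\vec c}{\pi\sqrt\lambda\,T^2}.
\label{eq:RSW}
\end{equation}
Here $x_\pm$ are the zeros of $Q(x)=(1-x-v^2)(1-x-xC_L^2)-x(1-x)C_T^2$.

Consider $x^{-5/4}\sqrt Q/(1-x)$ in the complex plane, with $\sqrt Q$ cut along $[x_-,x_+]$, positive to the right of the cut and negative to its left. The function decays as $|x|^{-5/4}$, so the counter-clockwise integrals around its singularities add up to zero. The cut $[x_-,x_+]$ gives $-2iJ$. The pole at $x=1$ gives $-2\pi i\,v|C_L|$, because $Q(1)=v^2C_L^2$ (the case $C_L=0$ follows by continuity). The negative axis gives $i\sqrt2\,K$, where
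\begin{equation}
K=\int_0^\infty\!\frac{dx}{x^{5/4}}\left[\frac{\sqrt{(1+x-v^2)(1+x+xC_L^2)+x(1+x)C_T^2}}{1+x}-\sqrt{1-v^2}\,\right].
\label{eq:K}
\end{equation}
The subtraction is allowed since $x^{-5/4}$ alone integrates to zero around the negative axis. Hence $J=K/\sqrt2-\pi v|C_L|$, and
\begin{equation}
I=W(c_L^2,c_T^2)-\vec b\cdot\vec c,\qquad W=\frac{\sqrt\lambda\,T}{4\sqrt2}\,K,\qquad
\Gamma=\min_{\vec c}\big[W-\vec q\cdot\vec c\,\big].
\label{eq:W}
\end{equation}

By Eq.~(\ref{eq:K}), $W$ is convex in $\vec c$, but increasing and \emph{concave} in $(c_L^2,c_T^2)$. It therefore lies below its tangent plane at $(F^2,0)$. At this point $I$ and its gradient vanish and its transverse curvature is $1/\kappa_T$, so
\[
I\le \frac{b}{2F}(c_L-F)^2+\frac{c_T^2}{2\kappa_T}.
\]
Minimizing $I+\vec s\cdot\vec c$ gives Eq.~(\ref{eq:parab}) with $\tilde\kappa_T=\kappa_T$. For a longitudinal slope the minimum is at $c_T=0$ and $q=2c_LW'$, where $W'=\partial W/\partial c_L^2>0$. Then $\partial\Gamma/\partial q^2=-1/(4W')$. When $q>0$ grows, $c_L$ grows and $W'$ decreases. Thus $\Gamma$ is decreasing and concave in $q^2$, and Eq.~(\ref{eq:chi}) follows.

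A stronger bound holds for $v\to1$ at fixed $\theta$. There, with $C=C_L$ and $C_T=0$, Eq.~(\ref{eq:K}) gives $K''=K_0(1+C^2)^{-5/4}$, $K(0)=2K_0$ and $K'(\infty)=\pi\sqrt2$, where $K_0$ is the beta function at $(5/4,1/4)$. Equation~(\ref{eq:W}) becomes
\[
\Gamma=\frac{\sqrt\lambda\,TK_0}{2\sqrt2}\,(1+C^2)^{-1/4},\qquad
\theta=\frac{K_0}{2\sqrt2\,\pi}\,j(C),\qquad j(C)\equiv\int_C^\infty\!\frac{dx}{(1+x^2)^{5/4}} .
\]
One has $j(C)\le\frac23C^{-1}(1+C^2)^{-1/4}$, since both sides vanish at infinity and the right-hand side falls faster. Therefore
\begin{equation}
\chi_{\rm SYM}=\tfrac12\,C\,(1+C^2)^{1/4}j(C)\le\tfrac13\qquad(v\to1).
\label{eq:third}
\end{equation}

\emph{Comparison of two kernels.} Let $\Phi_1$ and $\Phi_2$ solve Eq.~(\ref{eq:HJ}) with kernels $\Gamma_1$ and $\Gamma_2$, in the same background and with the same initial condition. Write $\Gamma_1(\vec s_1)-\Gamma_1(\vec s_2)=\vec c_{12}\cdot(\vec s_1-\vec s_2)$, where $\vec c_{12}$ is the mean of $\partial\Gamma_1/\partial\vec s$ on the segment joining the two slopes. Subtracting the two equations,
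\[
\Big(\frac{p^\mu}{E}\,\partial_\mu-\vec c_{12}\cdot\frac{\partial}{\partial\vec p}\Big)(\Phi_1-\Phi_2)=\Gamma_2(\vec s_2)-\Gamma_1(\vec s_2).
\]
The operator on the left is the derivative along the trajectory of a particle which feels the force $-\vec c_{12}$ in the fluid frame. If $\sigma$ is the time elapsed in that frame,
\begin{equation}
\Phi_1-\Phi_2=\int d\sigma\,\big[\Gamma_2(\vec s_2)-\Gamma_1(\vec s_2)\big].
\label{eq:comp}
\end{equation}

\emph{Fast quarks.} To study the $v_2$ we take $E\gg M$ and neglect transverse kicks. A quark of transverse momentum $p$ then moves along a straight ray at mid-rapidity, specified by its production point and its azimuth $\phi$. Its energy in the fluid frame is $E={\cal D}p$, where the Doppler factor ${\cal D}$ is initially 1. We assume that $T$ decreases along each ray and use $t=\ln(T_0/T)$ as a clock, up to decoupling at $t_f$. A ray is described by two functions: the time spent per e-fold of cooling, $a=d\sigma/dt$, and the corresponding redshift, $h=-d\ln{\cal D}/dt$. A ray born below $T_0$ has $a=h=0$ before its birth. With $y=\ln E$, Eq.~(\ref{eq:HJ}) becomes
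\begin{equation}
\partial_t\Phi=-h\,n-a\,\Gamma(\theta;E,T),\qquad n\equiv-\partial_y\Phi,\qquad\theta=nT/E .
\label{eq:ray}
\end{equation}
The quenching factor $R$ of the ray is given by $\ln R=\Phi(t_f,\ln p-\int h\,dt)-\Phi(0,\ln p)$. Averaging over the rays, $R_{AA}=\langle R\rangle$ and $v_2=\langle R\cos2\phi\rangle/\langle R\rangle$. Since $\Gamma$ is even in $\vec s_T$, neglecting transverse kicks is exact to first order around a transversely uniform Bjorken flow. Beyond that order it is an approximation.

We use Eq.~(\ref{eq:ray}) where $0<\theta\le1/2$, i.e.\ $E\ge2nT$, which is about 3 GeV for $n=5$ and $T=0.3$ GeV. There $c_{12}\ge0$, so the result at a given $p$ depends only on larger momenta.

\section{Results}
\label{sec:results}
We start with the quenching at given transport coefficients. Equations~(\ref{eq:parab}) and (\ref{eq:comp}) give at once
\begin{equation}
\Phi\ge\Phi_{\rm Lan}.
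\end{equation}
\emph{Every Boltzmann kernel, and the SYM kernel, quenches no more than the Langevin equation~(\ref{eq:Lan}) with the same drag.} This holds in any hydrodynamic background and at any velocity, with transverse kicks included.

Knowing $\kappa_L$ gives a bound in the opposite direction. Define $B_*$ by $B_*\coth B_*=r$, and let $\Gamma_*=(vF/T)\,g_{B_*}(\theta)$. This is the kernel in which every collision exchanges the same energy $2TB_*$. \emph{For any Boltzmann kernel and longitudinal slopes with $0\le\theta\le1$,}
\begin{equation}
\Gamma_*\le\Gamma\le\Gamma_{\rm Lan}\le\Gamma_\kappa,\qquad\mbox{hence}\qquad
R_{AA}^{\,\kappa}\le R_{AA}^{\rm Lan}\le R_{AA}\le R_{AA}^{*}\,.
\label{eq:RAAband}
\end{equation}
\emph{No narrower band follows from $F$ and $\kappa_L$ alone.}

Only $\Gamma_*\le\Gamma$ remains to be proved, for $r>1$ and $0<\theta<1$. We use the zero-counting method for moment problems~\cite{KS}. Choose $\mu_0$ and $\mu_1$ so that $G(B)=g_B-\mu_0-\mu_1B\coth B$ and its derivative vanish at $B_*$. Both $B\coth B$ and $1/g_B=B\coth(\theta B)+B\coth[(1-\theta)B]$ have positive derivative. Therefore $\mu_1<0$, and $G\to+\infty$ at large $B$. Now
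\[
2B\sinh B\;G(B)=\cosh B-\cosh[(1-2\theta)B]-2\mu_0B\sinh B-2\mu_1B^2\cosh B
\]
is a non-zero combination of the functions $e^{\pm(1-2\theta)B}$ and $B^me^{\pm B}$ with $m=0,1,2$. By Rolle's theorem it has at most seven real zeros, counted with multiplicity. It is even, and it already has double zeros at $0$ and $\pm B_*$. So it has no other positive zero, and the one at $B_*$ is exactly double. It follows that $G\ge0$. Averaging, and using Eq.~(\ref{eq:mix}), $\langle g_B\rangle_B\ge\mu_0+\mu_1r=g_{B_*}$. Equation~(\ref{eq:comp}) turns the ordering of the rates into that of the $R_{AA}$.

The lower end is attained by $\Gamma_*$. The upper end is approached, at the same $F$ and $\kappa_L$, by a Gaussian component plus a weight $\delta\to0$ at $B\coth B=1+(r-1)/\delta$. The band can be narrow even when the Einstein relation fails badly. For $r=2$ and $\theta=1/4$ one has $B_*\simeq1.915$ and $0.82\le\Gamma/\Gamma_{\rm Lan}\le1$, whereas fixing the drag from $\kappa_L$ gives 2.

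We turn to the elliptic flow at given quenching. Let $a_0(t)$ and $h_0(t)$ be the averages of $a$ and $h$ over the rays. Let $\Phi_0$, $n_0$, $\theta_0$ and $\Gamma_0$, all functions of $(t,y)$, refer to the solution of Eq.~(\ref{eq:ray}) on this mean ray. We call two kernels \emph{matched} if they have the same $\Phi_0$. Any kernel can be matched to a given one by multiplying it by $Z(E,T)=\Gamma_0/\Gamma(\theta_0;E,T)$, which changes the strength of the interaction but not $\chi$. Matching at each temperature removes the effect studied in Ref.~\cite{DasT} and isolates that of the noise. The anisotropy of the medium enters through
\[
A(t)=-\langle a\cos2\phi\rangle,\qquad H(t)=\langle h\cos2\phi\rangle,
\]
which are positive when in-plane rays cool faster and meet a faster-growing flow.

\emph{To first order in $\delta a=a-a_0$ and $\delta h=h-h_0$, and at any opacity, matched kernels have the same $R_{AA}$ at all momenta, and}
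\begin{equation}
v_2(p)=n_0(t_f,y_f)\int_0^{t_f}\!H\,dt+\int_0^{t_f}\!U\big(t,y(t)\big)\,dt,\qquad U\equiv A\,\Gamma_0-H\,n_0 .
\label{eq:v2}
\end{equation}
\emph{The kernel enters only through the path}
\begin{equation}
\frac{dy}{dt}=-h_0-\chi\,\frac{a_0\Gamma_0}{n_0},\qquad y(t_f)=y_f\equiv\ln p-\int_0^{t_f}\!h_0\,dt .
\label{eq:path}
\end{equation}
\emph{For every admissible kernel this path lies between those of pure absorption and of the Langevin equation. If $\partial_yU\le0$ in this strip, then}
\begin{equation}
v_2^{\rm Lan}\le v_2\le v_2^{\rm abs},
\label{eq:v2band}
\end{equation}
\emph{and both ends are optimal. If $\partial_yU\ge0$ the inequalities are reversed.}

For the proof we linearize Eq.~(\ref{eq:ray}), using $\delta n=-\partial_y\delta\Phi$ and $\partial\Gamma/\partial n=\chi\Gamma/n$:
\[
\partial_t\,\delta\Phi-\Big(h_0+\chi\frac{a_0\Gamma_0}{n_0}\Big)\,\partial_y\delta\Phi=-n_0\,\delta h-\Gamma_0\,\delta a .
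\]
The left-hand side is the derivative along the path~(\ref{eq:path}). At fixed $p$ the final value of $y$ is shifted by $-\int\delta h\,dt$. Hence
\[
\delta\ln R=n_0(t_f,y_f)\int\delta h\,dt-\int(n_0\,\delta h+\Gamma_0\,\delta a)\,dt .
\]
The average of this expression vanishes, so $R_{AA}$ is that of the mean ray. Its average with $\cos2\phi$ is Eq.~(\ref{eq:v2}). The functions $n_0$ and $\Gamma_0$ are common to all matched kernels. By Eq.~(\ref{eq:chi}) the right-hand sides of Eq.~(\ref{eq:path}) are therefore ordered at each $(t,y)$. Integrating backwards from the common end point gives $y_{\rm abs}(t)\le y(t)\le y_{\rm Lan}(t)$, and Eq.~(\ref{eq:v2band}) follows. Finally, the Boltzmann kernels with a single value of $B$ have
\[
\chi=\theta B\,\big\{\coth(\theta B)-\coth[(1-\theta)B]\big\},
\]
which goes from $\chi_{\rm Lan}$ to $0$ as $B$ goes from $0$ to $\infty$. They sweep the whole band.

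For $A,H\ge0$ the condition $\partial_yU\le0$ holds if the local power of the spectrum grows with the energy and the quenching rate decreases with it. This is the regime of a rising $R_{AA}$. If $\partial_yU$ changes sign, one still gets two-sided bounds by replacing $U$ in Eq.~(\ref{eq:v2}) with its minimum and maximum across the strip at each $t$. The mechanism is simple. With non-Gaussian noise the observed quarks are those which happened to lose little energy. They crossed the medium at lower energies than Langevin quarks, and there the response to the anisotropy is larger.

To see the size of the effect we separate geometry from flow. With $\tau$ the laboratory time, $a={\cal D}\,d\tau/dt$. Hence $A=a_0(\alpha+u_2)$, where
\[
\alpha=-\langle\delta\ln(d\tau/dt)\cos2\phi\rangle,\qquad u_2=-\langle\delta\ln{\cal D}\cos2\phi\rangle=\int_0^tH\,dt' .
\]
Here $\alpha$ is the anisotropy of the path length and $u_2$, for a slow flow, that of the fluid velocity along the ray. Equation~(\ref{eq:ray}) implies $dn_0/dt=a_0(\partial_y\Gamma_0-\chi\Gamma_0\,\partial_y\ln n_0)$ along the path. An integration by parts in Eq.~(\ref{eq:v2}) then gives
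\begin{equation}
v_2=\int_0^{t_f}\!dt\;a_0\Gamma_0\,\Big[\alpha+u_2\big(1+\partial_y\ln\Gamma_0-\chi\,\partial_y\ln n_0\big)\Big]_{y=y(t)} .
\label{eq:split}
\end{equation}

Consider first a medium without flow and with a constant $\alpha>0$. Let the Langevin drag be independent of the energy, as it is for fast quarks when a momentum-independent lattice-QCD $\kappa$ is used~\cite{EPJ2}. Let the initial spectrum have
\begin{equation}
n_{\rm in}(p)\ \mbox{non-decreasing},\qquad s_{\rm in}(p)=n_{\rm in}(p)/p\ \mbox{non-increasing},
\label{eq:init}
\end{equation}
as is the case for any inverse power of $p^2+\Lambda^2$ at $p\ge\Lambda$. \emph{Then every admissible kernel matched to this Langevin equation obeys, with $n=n_{\rm in}(p)$,}
\begin{equation}
n\,\big(1-R_{AA}^{1/n}\big)\le\frac{v_2^{\rm Lan}}{\alpha}\le\frac{v_2}{\alpha}\le\ln\frac1{R_{AA}} .
\label{eq:geo}
\end{equation}

Indeed, the Langevin slope is constant along each path: $s=s_{\rm in}(p_0)$, with $p_0$ the initial momentum. So $s$ and $\Gamma_0$ do not increase with $y$, and Eq.~(\ref{eq:v2band}) applies. For absorption $y$ is constant, and $v_2^{\rm abs}=\alpha\int d\sigma\,\Gamma_0=-\alpha\ln R_{AA}$. On the Langevin path $p_0-p=\int d\sigma F(1-2\theta)$ and $d\Phi_0/d\sigma=-Fs\theta$. Set $N=sp_0\ge n$ and $\Theta=\int d\sigma Fs\theta\ge0$. Then
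\[
\frac{v_2^{\rm Lan}}{\alpha}=\int\! d\sigma\,Fs(1-\theta)=N\Big(1-\frac p{p_0}\Big)+\Theta,\qquad
\ln\frac1{R_{AA}}=\int_p^{p_0}\!n_{\rm in}\frac{dp'}{p'}+\Theta\le N\ln\frac{p_0}p+\Theta .
\]
The function $N(1-e^{-x/N})$ grows with $N$, and grows with $x\ge0$ with slope at most one. This gives the first inequality in Eq.~(\ref{eq:geo}).

Relations between $v_2$ and $R_{AA}$ are known for particular energy-loss models~\cite{AF,MPT}; Eq.~(\ref{eq:geo}) covers all admissible kernels. For $R_{AA}=0.4$ and $n=5$ its two ends are $0.837$ and $0.916$. No change of the noise can then raise the path-length part of the $v_2$ by as much as 10\%.

The flow part behaves differently. Take $h_0=0$, an exponential spectrum and kernels independent of the energy. Then $\partial_y\Gamma_0=0$ and $\partial_y\ln n_0=1$, so the coefficient of $u_2$ in Eq.~(\ref{eq:split}) is $1-\chi$ at any opacity. At $\theta=1/4$ this coefficient is:
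\begin{center}
\begin{tabular}{lc}
\hline
Kernel & $1-\chi$\\
\hline
Langevin & $1/3$\\
$\Gamma_*$ with $r=2$ & $0.46$\\
SYM with $v\to1$, from Eq.~(\ref{eq:third}) & $\ge2/3$\\
Absorption & $1$\\
\hline
\end{tabular}
\end{center}
In this example, whenever $\theta\le1/4$, the strong-coupling kernel gives at least twice the flow-induced $v_2$ of a Langevin equation with the same quenching. The gain requires a spectrum which is not scale invariant: if $n_0$ and $\Gamma_0$ are independent of the energy, Eq.~(\ref{eq:v2}) does not depend on the kernel at all.

Finally, we remove the expansion in the anisotropy. Suppose that the rays form a continuous one-parameter family with label $\ell\in[0,1]$, as in a description by an effective path length. Suppose also that the mean $m(\ell)$ of $\cos2\phi$ at given $\ell$ is non-decreasing. We say that a solution has \emph{ordered slopes} if $\theta_\ell(t,y)$ is non-decreasing in $\ell$.

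\emph{Let two admissible kernels have $\chi_1\le\chi_2$, and let the solution for one of them have ordered slopes. For any given $p$ the other kernel can be matched to it on one of the rays in such a way that}
\begin{equation}
R_{AA}^{(1)}(p)=R_{AA}^{(2)}(p),\qquad v_2^{(1)}(p)\ge v_2^{(2)}(p).
\label{eq:finite}
\end{equation}
One may take the Langevin equation as kernel 2, or absorption as kernel 1.

Let solution 2 have ordered slopes; the other case follows by exchanging the labels in Eq.~(\ref{eq:comp}). Match kernel 1 on the ray $\ell_0$, so that $Z\Gamma_1=\Gamma_2$ at $\theta=\theta_{\ell_0}(t,y)$. The ratio $\Gamma_1/\Gamma_2$ does not increase with $\theta$. Hence $\Gamma_2-Z\Gamma_1$, evaluated at $\theta_\ell$, is non-negative for $\ell>\ell_0$ and non-positive for $\ell<\ell_0$. By Eq.~(\ref{eq:comp}) the same holds for $R_1(\ell)-R_2(\ell)$. The average $\langle R_1-R_2\rangle$ is thus non-negative for $\ell_0=0$ and non-positive for $\ell_0=1$. It is continuous in $\ell_0$, by Eq.~(\ref{eq:comp}) applied to two nearby choices of $Z$, so it vanishes for some $\ell_0$. For that choice
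\[
R_{AA}\,\big(v_2^{(1)}-v_2^{(2)}\big)=\big\langle\,[R_1(\ell)-R_2(\ell)]\,[m(\ell)-m(\ell_0)]\,\big\rangle\ge0,
\]
since the two factors never have opposite signs. This proves Eq.~(\ref{eq:finite}).

It remains to see when the slopes are ordered. Differentiating Eq.~(\ref{eq:ray}), $\psi=\partial_\ell n$ vanishes at $t=0$ and obeys
\[
\partial_t\psi-\partial_y\big[(h+a\,\partial_n\Gamma)\,\psi\big]=\partial_\ell h\;\partial_yn+\partial_\ell a\;\frac{d\Gamma}{dy}.
\]
Integration along the characteristics shows that $\psi\ge0$ if the source is non-negative. Let rays with larger $\ell$ cool faster and meet a faster-growing flow, $\partial_\ell a\le0\le\partial_\ell h$. It is then sufficient that $\partial_yn\ge0\ge d\Gamma/dy$ on each ray.

The last two conditions hold automatically for a Langevin equation with energy-independent drag, an initial spectrum obeying Eq.~(\ref{eq:init}), and $\theta\le1/4$. In this case the laboratory slope keeps its value $s_{\rm in}(p_0)$ along the characteristics, with $\theta=Ts_{\rm in}/{\cal D}$ and $p=p_0-\int d\tau F(1-2\theta)$. From $\theta\le1/4$ one gets $2\int d\tau F\theta\le p_0-p$, and from Eq.~(\ref{eq:init}) $-1/p_0\le s_{\rm in}'/s_{\rm in}\le0$. Therefore
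\[
\frac{\partial p}{\partial p_0}=1+2\,\frac{s_{\rm in}'}{s_{\rm in}}\int\! d\tau\,F\theta\ge\frac p{p_0}>0,\qquad
\frac{\partial\ln n}{\partial p_0}=\frac{s_{\rm in}'}{s_{\rm in}}+\frac1p\frac{\partial p}{\partial p_0}\ge0 .
\]
The characteristics do not cross and $n$ does not decrease with $p$, while $\theta$, and with it $\Gamma$, does not increase.

\section{Conclusions and outlook}
\label{sec:conclusions}
The Langevin equation is an extreme case among the kernels considered here, which include all Boltzmann rates obeying detailed balance and strongly-coupled SYM. It gives the largest quenching at fixed drag, and deriving the drag from $\kappa_L$ multiplies its longitudinal quenching rate by a further factor $r$. Under the monotonicity conditions stated above it also gives the smallest $v_2$ at fixed quenching. In this regime the Gaussian approximation thus errs in the direction of the discrepancy found in Ref.~\cite{source}, and Eq.~(\ref{eq:v2band}) gives the most that a better kernel can recover. In the solvable cases the possible gain is small for the path-length part of the $v_2$ and large for the flow part.

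These results hold at leading order in the steepness of the spectrum. Those on the $v_2$ also require $E\gg M$ and $E\ge2nT$, so they do not cover the lowest measured momenta, and we have made no comparison with data. Equation~(\ref{eq:chi}) has been proved for the two classes of kernels, not for QCD at arbitrary coupling. When Eqs.~(\ref{eq:RAAband}) and (\ref{eq:v2band}) hold at all the relevant quark momenta they survive collinear fragmentation, which averages with a positive weight at fixed $\phi$. Coalescence needs a separate study.

Since both ends of Eq.~(\ref{eq:v2band}) depend only on the background and on the mean spectra, they can be evaluated from the output of an existing Langevin code and quoted as a systematic uncertainty. The natural next step is to extend the bounds on the $v_2$ to slow quarks, for which the trajectory in space also depends on the kernel. This would cover beauty at low $p_T$.

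\begin{thebibliography}{99}
\bibitem{source} A.~Beraudo, A.~De~Pace, M.~Monteno, F.~Prino, W.M.~Alberico, A.~Molinari and M.~Nardi, arXiv:1307.7568.
\bibitem{EPJ1} W.M.~Alberico et al., Eur. Phys. J. C \textbf{71}, 1666 (2011).
\bibitem{EPJ2} W.M.~Alberico et al., Eur. Phys. J. C \textbf{73}, 2481 (2013).
\bibitem{Fu} Y.~Fu, S.A.~Bass, T.~Krishna, R.~Rapp and W.~Ke, arXiv:2611.21601.
\bibitem{DasT} S.K.~Das, F.~Scardina, S.~Plumari and V.~Greco, Phys. Lett. B \textbf{747}, 260 (2015).
\bibitem{RSW1} K.~Rajagopal, B.~Scheihing-Hitschfeld and U.A.~Wiedemann, JHEP \textbf{07}, 013 (2025), arXiv:2501.06289.
\bibitem{DPS} J.F.~Du~Plessis and B.~Scheihing-Hitschfeld, arXiv:2604.21895 and arXiv:2610.03863.
\bibitem{RSW2} K.~Rajagopal, B.~Scheihing-Hitschfeld and U.A.~Wiedemann, Phys. Rev. Lett. \textbf{135}, 242301 (2025), arXiv:2504.21139.
\bibitem{Das} S.K.~Das, F.~Scardina, S.~Plumari and V.~Greco, Phys. Rev. C \textbf{90}, 044901 (2014), arXiv:1312.6857.
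\bibitem{EMMI} A.~Beraudo et al., Nucl. Phys. A \textbf{979}, 21 (2018), arXiv:1803.03824.
\bibitem{Li} S.~Li, C.~Wang, R.~Wan and J.~Liao, arXiv:1901.04600.
\bibitem{RSW3} K.~Rajagopal, B.~Scheihing-Hitschfeld and U.A.~Wiedemann, arXiv:2606.02693.
\bibitem{PBS} P.~Pietzonka, A.C.~Barato and U.~Seifert, Phys. Rev. E \textbf{93}, 052145 (2016).
\bibitem{GHPE} T.R.~Gingrich, J.M.~Horowitz, N.~Perunov and J.L.~England, Phys. Rev. Lett. \textbf{116}, 120601 (2016).
\bibitem{BDMS} R.~Baier, Yu.L.~Dokshitzer, A.H.~Mueller and D.~Schiff, JHEP \textbf{09}, 033 (2001).
\bibitem{KS} S.~Karlin and W.J.~Studden, \textit{Tchebycheff Systems: With Applications in Analysis and Statistics} (Interscience, New York, 1966).
\bibitem{AF} F.~Arleo and G.~Falmagne, arXiv:2212.01324.
\bibitem{MPT} Y.~Mehtar-Tani, D.~Pablos and K.~Tywoniuk, arXiv:2402.07869.
\end{thebibliography}

\end{document}
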